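\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corl}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\def\MM{\mathcal M}\def\TT{\mathcal T}\def\AA{\mathcal A}
\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}

\title{Virtual sections of the Birman exact sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a closed connected surface, orientable or not, with negative Euler characteristic.
We prove that the Birman exact sequence of $F$ splits over a finite index subgroup of the mapping class group if and only if $\chi(F)\ge -2$.
In particular it does not virtually split in genus $3$, the orientable case not covered by the theorem of Chen and Salter.
We also prove that, for $g\ge 3$, every continuous section of the universal curve over a finite cover of the moduli space of $n$-pointed curves of genus $g$ is homotopic to one of the $n$ tautological sections.
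\end{abstract}

\maketitle

\section{Introduction}

Let $F$ be a closed connected surface with $\chi(F)<0$, possibly non-orientable, and let $P\subset F$ be a finite set.
We write $\MM(F,P)$ for the group of isotopy classes of homeomorphisms of $F$ that fix each point of $P$, and we set $\MM(F)=\MM(F,\emptyset)$.
Homeomorphisms are allowed to reverse orientation.
Choose a point $*\in F$ and set $\Pi=\pi_1(F,*)$.
Forgetting $*$ gives the \emph{Birman exact sequence}
\[
1\to \Pi\longrightarrow \MM(F,*)\longrightarrow \MM(F)\to 1\,.
\]
The sequence \emph{virtually splits} if it has a section over some finite index subgroup of $\MM(F)$.
This happens exactly when one can choose a non-empty finite subset of each hyperbolic surface homeomorphic to $F$, of fixed cardinality, in a way that is continuous and invariant under isometries.
Our first result decides when such a choice exists.

\begin{thm}\label{thm1_1}
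Let $F$ be a closed connected surface with $\chi(F)<0$.
The Birman exact sequence of $F$ virtually splits if and only if $\chi(F)\ge -2$, that is, if and only if $F$ is orientable of genus $2$ or non-orientable of genus $3$ or $4$.
\end{thm}

For orientable surfaces the question goes back to Mess \cite{Mess}.
In genus $2$ the Weierstrass points give a virtual section.
Chen--Salter \cite{CheSal} repaired an argument of Mess and proved that there is none in genus $g\ge4$, even over a finite index subgroup of the Torelli group.
Their proof needs a curve with genus at least $2$ on both sides, so it does not apply in genus $3$.
In that genus Luo--Watanabe \cite{LuoWat} treated the finite index subgroups that contain the Johnson subgroup.
To our knowledge, Theorem \ref{thm1_1} is new in genus $3$ and for non-orientable surfaces of genus at least $4$.

A \emph{virtual lift} is a homomorphism $\sigma:\Gamma\to\MM(F,*)$, defined on a finite index subgroup $\Gamma$ of $\MM(F,P)$, such that $f$ and $\sigma(f)$ have the same image in $\MM(F)$ for all $f\in\Gamma$.
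Each $x\in P$ gives examples: forget the other marked points, then carry $x$ to $*$ by an isotopy of $F$.
We call these virtual lifts \emph{tautological}.

\begin{thm}\label{thm1_2}
Let $F$ be a closed orientable surface of genus $g\ge3$ and let $P\subset F$ be a finite set.
Then every virtual lift is tautological.
\end{thm}

In other words, over any finite (orbifold) cover of the moduli space $\MM_{g,n}$, the universal curve has only its $n$ obvious sections up to homotopy.
The holomorphic analogue is due to Hubbard \cite{Hubba} and Earle--Kra \cite{EarKra}, and Hain \cite{Hain} proved an arithmetic analogue for covers given by level structures.
The topological statement for $\MM_{g,n}$ itself was conjectured by Hain and proved by Chen \cite{Chen}.
Theorem \ref{thm1_2} extends it to all finite covers.
It fails for $g=2$ because of the Weierstrass sections.
It has the following consequence.

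\begin{corl}\label{corl1_3}
Let $F$ be a closed orientable surface of genus $g\ge3$, let $P\subset F$ be a finite set, and let $*\notin P$.
Then the forgetful homomorphism $\MM(F,P\cup\{*\})\to\MM(F,P)$ has no section over any finite index subgroup.
\end{corl}

We do not treat finite index subgroups of the Torelli group in genus $3$, nor marked points on surfaces that are non-orientable or of genus $2$.

We pass from homomorphisms to maps on curves, as in the method by which Irmak--Paris \cite{IrmPar} classify the injections of finite index subgroups of $\MM(F,P)$ into $\MM(F,P)$, for $F$ non-orientable.
They recognize a power of a Dehn twist as the intersection of two abelian subgroups of maximal rank, deduce that an injection induces a map on two-sided curves, and then use the rigidity of such maps.
Their rank count is not directly available here, since a virtual section has a target of larger rank and a virtual lift need not be injective.
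However, an action on a tree still constrains the image of a twist.
Combined with a transfer argument, this shows that a virtual lift induces a map on curves as soon as $\chi(F)\le-3$ (see Proposition \ref{prop3_2}).
Chen--Salter \cite{CheSal} prove a statement of this kind for separating twists and bounding pairs.

The map on curves tells us in which piece of a decomposition of $F$ the point $*$ lies.
The main step, Theorem \ref{thm3_1}, says that $*$ never lies in a four-holed sphere without marked points.
Its proof is a combinatorial form of the equality case of the Milnor--Wood inequality (see Matsumoto \cite{Matsu}), carried out on the Farey tessellation.
It replaces the handle-pushing subgroups of \cite{Mess,CheSal} and needs much less genus.

Section \ref{Sec2} collects the tools.
Theorem \ref{thm3_1} is proved in Section \ref{Sec3}, and the results stated above are deduced from it in Section \ref{Sec4}.

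\section{Preliminaries}\label{Sec2}

\subsection{Curves and trees}\label{subsec2_1}

A \emph{generic curve} of $(F,P)$ is the isotopy class in $F\setminus P$ of a two-sided simple closed curve that bounds neither a disk nor a M\"obius band in $F$.
Marked points are ignored in this last condition.
We confuse curves with their representatives.
Two curves are \emph{$F$-isotopic} if they become isotopic when the marked points are forgotten.
The Dehn twist about $a$ is denoted by $T_a$.
It depends on an orientation of a neighborhood of $a$, and we use corresponding orientations for $F$-isotopic curves.
Non-zero powers of the twists about two generic curves commute if and only if the curves are disjoint, and they can be equal only if the curves are equal (see \cite[Chapter 3]{FarMar} and Stukow \cite{Stuko1}).

We identify $\MM(F,*)$ with the group of all lifts of homeomorphisms of $F$ to the universal cover, up to lifted isotopy.
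Then $\Pi$ is the deck group.
Let $a$ be a generic curve and choose a thin annular neighborhood of $a$.
The components of its preimage are called \emph{strips}, and the components of the complement of the strips are called \emph{regions}.
These are the edges and the vertices of a tree $\TT_a$, on which the preimage in $\MM(F,*)$ of the stabilizer of $a$ acts.
The stabilizer $\Pi_v$ of a vertex $v$ is a non-abelian free group, and the stabilizer $\Pi_e$ of an edge $e$ is infinite cyclic.
A non-trivial element of $\Pi_v$ fixes at most one edge at $v$, and it fixes one exactly when it is peripheral.

Let $T_v$ be the lift of $T_a$ that is the identity on the region $v$.
It commutes with $\Pi_v$ and fixes every edge at $v$.
If $v$ and $w$ are the ends of $e$, then $T_vT_w^{-1}$ generates $\Pi_e$.
The vertices of $\TT_a$ correspond bijectively to the generic curves of $(F,*)$ that are $F$-isotopic to $a$, and $T_v$ is the twist about the curve corresponding to $v$.
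Two distinct such curves are disjoint if and only if they bound an annulus containing $*$.
See Kent--Leininger--Schleimer \cite{KeLeSc} for this dictionary.

\subsection{Transfer}

Let $G$ be a normal subgroup of finite index $m$ in a group $M$, and let $u:G\to\Q$ be a homomorphism.
The transfer provides a homomorphism $\bar u:M\to\Q$ such that
\begin{equation}\label{eq2_1}
\bar u(f)=\frac1m\sum_{g\in M/G}u(gfg^{-1})\qquad\text{for all } f\in G\,.
\end{equation}
For a compact surface $Y$ we denote by $\MM(Y,\partial Y)$ the mapping class group relative to the boundary.
We say that a connected $Y$ is \emph{large} if it is orientable of genus at least $2$ or non-orientable of genus at least $3$.
For large $Y$ the abelianization of $\MM(Y,\partial Y)$ is finite (see Korkmaz \cite{Korkm} in the orientable case and Stukow \cite{Stuko2} in the non-orientable case).
The next lemma is of the kind used by Bridson \cite{Brids} and Putman \cite{Putma}.

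\begin{lem}\label{lem2_1}
Let $Y$ be large, let $c$ be a component of $\partial Y$, and let $G$ be a finite index subgroup of $\MM(Y,\partial Y)$.
Then every homomorphism $u:G\to\Q$ vanishes on $G\cap\langle T_c\rangle$.
\end{lem}

\begin{proof}
We may assume that $G$ is normal.
Since $T_c$ is central, \eqref{eq2_1} shows that $u$ and $\bar u$ agree on $G\cap\langle T_c\rangle$.
But $\bar u=0$, because the abelianization is finite.
\end{proof}

\subsection{The action on a line}\label{subsec2_3}

Let $X$ be a four-holed sphere, possibly with one marked point, and let $x$ be a component of $\partial X$.
Replace the other boundary components and the marked point by cusps, and choose a hyperbolic metric for which $x$ is geodesic.
Fix a lift $\tilde x$ of $x$.
Removing the closure of $\tilde x$ from the boundary of the compactified universal cover leaves a line $\Lambda$.
By lifting homeomorphisms so that they fix $\tilde x$ pointwise, one obtains Nielsen's action of the mapping class group on $\Lambda$ (see Short--Wiest \cite{ShoWie}).

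This action preserves the order, and the twists about the other boundary components act trivially.
The twist $T_x$ is central and has no fixed point, so we identify $\Lambda$ with $\R$ in such a way that $T_x$ is $\xi\mapsto\xi+1$.
If $\epsilon$ is a simple arc from $x$ to a cusp, then the endpoints of the lifts of $\epsilon$ that start on $\tilde x$ form a coset of $\Z$ in $\R$.
This coset is fixed pointwise by the twist about any interior curve disjoint from $\epsilon$.

For $\xi,\eta\in\R$ we set
\[
d(\xi,\eta)=\tfrac12\bigl(\lfloor\eta-\xi\rfloor+\lceil\eta-\xi\rceil\bigr)\,.
\]
The function $d$ is antisymmetric and satisfies $d(\xi,\eta+1)=d(\xi,\eta)+1$.
It is invariant under the increasing homeomorphisms that commute with $\xi\mapsto\xi+1$.
The sum
\[
\omega(\xi,\eta,\zeta)=d(\xi,\eta)+d(\eta,\zeta)+d(\zeta,\xi)
\]
depends only on the images of $\xi,\eta,\zeta$ in $\R/\Z$.
It is $0$ if two of these images coincide.
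Otherwise it is $\frac12$ or $-\frac12$, according to their cyclic order.

\section{Virtual lifts and curves}\label{Sec3}

In this section $F$ is a closed connected surface with $\chi(F)\le-3$, the set $P\subset F$ is finite, and $\sigma:\Gamma\to\MM(F,*)$ is a virtual lift.
We choose a finite index normal subgroup $\Gamma_0$ of $\MM(F,P)$ contained in $\Gamma$, and we denote its index by $k$.
Thus $\Gamma_0$ contains all $k$-th powers.

\begin{thm}\label{thm3_1}
\begin{itemize}
\item[(a)] For each generic curve $a$ of $(F,P)$ there is a unique generic curve $a'$ of $(F,*)$, $F$-isotopic to $a$, such that $\sigma(T_a^k)=T_{a'}^k$.
\item[(b)] No unmarked four-holed sphere is occupied.
\end{itemize}
\end{thm}

The terms in Part (b) are defined as follows.
Let $Z\subset F$ be a connected subsurface with $\chi(Z)<0$ whose boundary components are generic curves of $(F,P)$.
Distinct boundary components are allowed to be isotopic.
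We say that $Z$ is \emph{unmarked} if $Z\cap P=\emptyset$.
We say that $Z$ is \emph{occupied} if some homeomorphism of $F$ isotopic to the identity sends $Z$ to a subsurface with $*$ in its interior, and sends each component $a$ of $\partial Z$ to a representative of $a'$.

Part (a) is proved in Subsection \ref{subsec3_1}.
Subsection \ref{subsec3_2} contains three lemmas on an occupied four-holed sphere, and in Subsection \ref{subsec3_3} we see that they contradict each other.

\subsection{Images of Dehn twists}\label{subsec3_1}

\begin{prop}\label{prop3_2}
Let $a$ be a generic curve of $(F,P)$.
Then $\sigma(T_a^k)=T_v^k$ for some vertex $v$ of $\TT_a$.
\end{prop}

\begin{proof}
Remove from $F$ a thin open annular neighborhood of $a$, disjoint from $P$.
Capping the two new boundary components with disks gives a closed surface, possibly disconnected, of Euler characteristic $\chi(F)+2<0$.
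So the cut surface has a large component $Y$.
Let $c$ be a component of $\partial Y$, let $Y_0$ be obtained from $Y$ by deleting small open disks around the marked points, and let $G$ be the preimage of $\Gamma_0$ in $\MM(Y_0,\partial Y_0)$.
We also write $\sigma$ for the induced homomorphism on $G$.
The group $\sigma(G)$ acts on $\TT_a$ without inversion, and $t=\sigma(T_a^k)=\sigma(T_c^k)$ is central in it.

Suppose that $t$ fixes no vertex.
Then $\sigma(G)$ acts by translations on the axis of $t$.
This gives a homomorphism $G\to\Z$ that does not vanish on $T_c^k$, against Lemma \ref{lem2_1}.
Hence $t$ fixes a vertex $v$, and $t=hT_v^k$ with $h\in\Pi_v$.
If $h=1$ we are done, so we assume that $h\ne1$.

{\it Case 1: $h$ fixes no edge at $v$.}
Then $v$ is the only vertex fixed by $t$, so $\sigma(G)$ fixes $v$.
Since $t$ acts on the centerless group $\Pi_v$ as conjugation by $h$, every element of $\sigma(G)$ commutes with $h$.

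Suppose first that the region $v$ covers $Y$.
Choose two disjoint sets $\AA_1,\AA_2$, each made of pairwise disjoint generic curves of $Y$ missing the deleted disks, such that $\AA_1\cup\AA_2$ fills $Y$.
For instance, take one curve and its image under a high power of a pseudo-Anosov map of $Y$.
Such a map is obtained by pushing a boundary component along a filling loop.
As in \cite[Proposition 3.3]{IrmPar}, the $k$-th powers of the twists about the curves of $\{a\}\cup\AA_i$ generate an abelian subgroup $H_i$, and $H_1\cap H_2=\langle T_a^k\rangle$.
The conjugacy class of $h$ in $\pi_1(Y)$ is invariant under both $H_1$ and $H_2$.
So it can be homotoped off $\AA_1\cup\AA_2$, and therefore it is peripheral.
This contradicts the hypothesis of Case 1.

Suppose now that $v$ covers the other component of the cut surface.
For $f\in G$ let $f_v$ be the lift of $f$ that is the identity on $v$.
Then $f_v$ commutes with $\Pi_v$, and $\sigma(f)=h_ff_v$ with $h_f\in\Pi_v$.
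The map $f\mapsto h_f$ is a homomorphism.
Its image lies in the centralizer of $h$ in $\Pi_v$, which is infinite cyclic, and it sends $T_c^k$ to $h\ne1$.
This contradicts Lemma \ref{lem2_1}.

{\it Case 2: $h$ fixes an edge $e$ at $v$.}
Let $w$ be the other end of $e$.
Then $t=h_1T_w^k$ with $h_1\in\Pi_e$.
If $h_1=1$ we are done.
Otherwise $e$ is the whole fixed subtree of $t$, so $\sigma(G)$ fixes $e$.
Let $\gamma$ generate $\Pi_e$.
For $f\in G$ let $f_e$ be the lift of $f$ that is the identity on the strip $e$.
Then $f_e$ commutes with $\gamma$, and $\sigma(f)=\gamma^{u(f)}f_e$ for a homomorphism $u:G\to\Z$.
By Lemma \ref{lem2_1} we have $t=(T_c^k)_e$.
This element is $T_v^k$ or $T_w^k$, according to the side of $e$ on which $c$ lies.
So $h=1$ or $h_1=1$, which is a contradiction.
\end{proof}

Proposition \ref{prop3_2} and the facts recalled in Subsection \ref{subsec2_1} give Theorem \ref{thm3_1}\,(a), together with the following.

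\begin{corl}\label{corl3_3}
Let $a,b$ be generic curves of $(F,P)$.
\begin{itemize}
\item[(1)] We have $f(a)'=\sigma(f)(a')$ for all $f\in\Gamma$.
\item[(2)] If $a$ and $b$ are disjoint, then $a'$ and $b'$ are disjoint.
\end{itemize}
\end{corl}

\subsection{Occupied four-holed spheres}\label{subsec3_2}

In this subsection we assume that $X$ is an unmarked occupied four-holed sphere, with boundary components $x_1,x_2,x_3,x_4$.
In the target we use the homeomorphism given by the definition to identify $X$ with a subsurface containing $*$, so that $x_i'=x_i$.
We orient $X$.
By a \emph{curve of $X$} we mean an essential non-peripheral curve of $X$, the point $*$ being ignored.
Such a curve is generic in $F$.

Set $M=\MM(X,\partial X)$, let $M^*$ be the corresponding group for $X$ with the marked point $*$, and let $G$ be the preimage of $\Gamma_0$ in $M$.
Let $f\in G$ and let $f_1\in M^*$ be a lift of $f$.
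In $\MM(F,*)$ we have $\sigma(f)=hf_1$ for some $h\in\Pi$.
By Corollary \ref{corl3_3}, $h$ fixes each curve $x_i$ of $(F,*)$.
Hence $h$ preserves the component of the preimage of $X$ that contains the base point, that is, $h\in\pi_1(X,*)$.
Since $\pi_1(X,*)$ injects into $\Pi$, the element $f$ has a unique lift $\hat\sigma(f)\in M^*$ that maps to $\sigma(f)$.
By uniqueness, $\hat\sigma:G\to M^*$ is a homomorphism.

If $z$ is a curve of $X$, then $z'$ lies in $X$, because it is disjoint from the $x_i$ and $F$-isotopic to $z$.
Again by uniqueness,
\begin{equation}\label{eq3_1}
\hat\sigma(T_{x_i}^k)=T_{x_i}^k\,,\qquad \hat\sigma(T_z^k)=T_{z'}^k\,.
\end{equation}
The curve $z'$ cuts $X$ into two pairs of pants.
The one that does not contain $*$ is called the \emph{free side} of $z'$.

\begin{lem}\label{lem3_4}
Any two boundary components of $X$ lie together in the free side of $z'$ for some curve $z$ of $X$.
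\end{lem}

\begin{proof}
By symmetry we may assume that one of the two components is $x_1$.
Write the lantern relation as
\[
T_{x_1}T_{x_2}T_{x_3}T_{x_4}=T_{z_2}T_{z_3}T_{z_4}\,,
\]
with a suitable numbering, where $z_l$ separates $x_1$ and $x_l$ from the other two components.
Let $w_l$ be the proportion of the classes $g\in M/G$ for which the free side of $g(z_l)'$ contains $x_1$ and $x_l$.
This is well defined by Corollary \ref{corl3_3}\,(1).

Fix $j\in\{2,3,4\}$ and regard $X$ as a disk with holes, bounded by $x_1$.
The linking number of $*$ with the hole $x_j$ is a homomorphism $\ell_j:M^*\to\Z$.
It sends $T_{x_1}$ to $1$ and the other boundary twists to $0$.
It sends $T_{z'}$ to $1$ if $z'$ separates $x_1$ from both $*$ and $x_j$, and to $0$ otherwise.
The first alternative means that the free side of $z'$ contains $x_1$ but not $x_j$.

Let $u=\ell_j\circ\hat\sigma$.
By \eqref{eq2_1} and \eqref{eq3_1} we have $\bar u(T_{x_1})=1$, $\bar u(T_{x_i})=0$ for $i\ne1$, $\bar u(T_{z_j})=0$, and $\bar u(T_{z_l})=w_l$ for $l\ne j$.
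The lantern relation gives $\sum_{l\ne j}w_l=1$.
As this holds for the three values of $j$, we get $w_2=w_3=w_4=\frac12\ne0$.
\end{proof}

The next lemma is the only one of the three that uses curves not contained in $X$.

\begin{lem}\label{lem3_5}
There are curves $z_1,z_2$ of $X$ with intersection number $2$, and a simple arc in $X$ from $\partial X$ to $*$ that is disjoint from $z_1'$ and $z_2'$.
\end{lem}

\begin{proof}
The closure of $F\setminus X$ has Euler characteristic $\chi(F)+2<0$, and none of its components is a disk or a M\"obius band.
So at most one of its components is an annulus, and the others have negative Euler characteristic.
We number the $x_i$ so that neither $x_1$ nor $x_2$ lies on such an annulus.

By Lemma \ref{lem3_4} there is a curve $z_1$ such that the free side of $z_1'$ contains $x_1$ and $x_2$.
Let $z_2$ be any curve of $X$ whose intersection number with $z_1$ is $2$.
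The free side of $z_2'$ contains exactly one of $x_1,x_2$.
After renumbering, we may assume that it contains $x_1$ and $x_3$.

For $i=1,2$ let $\beta_i\subset X$ be the arc from $x_1$ to itself that encircles $x_{i+1}$ and is disjoint from $z_i$.
These two arcs can be drawn disjointly, with unlinked endpoints.
The component of the closure of $F\setminus X$ adjacent to $x_1$ has negative Euler characteristic.
So it contains an essential arc $\delta$ from $x_1$ to itself, missing $P$, such that a regular neighborhood of $x_1\cup\delta$ in that component is a pair of pants.
We close up $\beta_1$ and $\beta_2$ with two parallel copies of $\delta$, and we obtain two disjoint curves $y_1,y_2$.
Each $y_i$ is a non-peripheral curve in a $\pi_1$-injective four-holed sphere of $F$ that contains $x_1$, and it crosses $x_1$ essentially there.
In particular $y_i$ is generic.
Moreover, $y_i$ is disjoint from $z_i$ and from $x_{i+1}$.

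Take geodesic representatives in a hyperbolic metric on $F\setminus\{*\}$.
By Corollary \ref{corl3_3}, the curves $y_1'$ and $y_2'$ are disjoint, and $y_i'$ is disjoint from $z_i'$ and from $x_{i+1}$.
The curve $y_i'$ crosses $x_1$, since it is $F$-isotopic to $y_i$.
Hence it contains an essential arc $\beta_i'$ of the free side of $z_i'$, with both endpoints on $x_1$.
This arc cuts off from $X$ an annulus $A_i$ that contains $x_{i+1}$ and does not contain $*$.
The curve $z_i'$ is isotopic in $X\setminus\{*\}$ to the frontier of a regular neighborhood of $x_1\cup A_i$.

The arcs $\beta_1'$ and $\beta_2'$ are disjoint.
The arc $\beta_2'$ separates $x_3$ from $x_2$ and $x_4$, so it does not lie in $A_1$.
Similarly, $\beta_1'$ does not lie in $A_2$.
It follows that $A_1$ and $A_2$ are disjoint.
Their complement in $X$ is an annulus that contains $x_4$ and $*$.
In this annulus we join $x_4$ to $*$ by an arc that avoids a neighborhood of $x_1\cup A_1\cup A_2$.
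\end{proof}

\begin{lem}\label{lem3_6}
Let $z_1,z_2$ be curves of $X$ with intersection number $2$.
Then every simple arc in $X$ from $\partial X$ to $*$ meets $z_1'$ or $z_2'$.
\end{lem}

\begin{proof}
Suppose that an arc $\epsilon$ from a boundary component, say $x_4$, to $*$ is disjoint from $z_1'$ and $z_2'$.
Let $\Lambda_0$ and $\Lambda$ be the lines of Subsection \ref{subsec2_3} associated with $x_4$, for $X$ without and with the marked point respectively.
The group $G$ acts on $\Lambda_0$ as a subgroup of $M$, and on $\Lambda$ through $\hat\sigma$.

The curves of $X$ are the vertices of the Farey tessellation, two curves being joined by an edge when their intersection number is $2$.
For a curve $z$, let $\alpha_z$ be the arc from $x_4$ to another boundary component that is disjoint from $z$, and let $O_0(z)\subset\Lambda_0$ be the corresponding coset of $\Z$.
If $z,w,y$ span a triangle, then the arcs $\alpha_z,\alpha_w,\alpha_y$ are distinct and disjoint.
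Hence the three cosets are distinct, and their cyclic order is that of the arcs along $x_4$.
The orientation preserving homeomorphisms of $X$ that preserve $x_4$ act on the tessellation through ${\rm PSL}_2(\Z)$, so they act transitively on its positively oriented triangles.
Therefore we can orient the tessellation so that
\begin{equation}\label{eq3_2}
\omega\bigl(O_0(z),O_0(w),O_0(y)\bigr)=\tfrac12
\end{equation}
for every positively oriented triangle $(z,w,y)$.

{\it Claim.}
Let $f\in G$ fix the curve $z$, and write $f=T_z^m\prod_iT_{x_i}^{m_i}$.
Then $\hat\sigma(f)=T_{z'}^m\prod_iT_{x_i}^{m_i}$.

{\it Proof of the claim.}
Denote the right-hand side by $f_1$.
We have $\hat\sigma(f)=hf_1$ with $h\in\pi_1(X,*)$.
Both $\hat\sigma(f)$ and $f_1$ fix $z'$, so $h$ fixes $z'$ and commutes with $f_1$.
By \eqref{eq3_1} we have $\hat\sigma(f)^k=f_1^k$.
Thus $h^k=1$, and so $h=1$.

Now choose a representative $z$ of each $G$-orbit of curves, and a coset $O(z)\subset\Lambda$ of $\Z$ that is fixed pointwise by $T_{z'}$.
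The curves $z_1$ and $z_2$ partition $\partial X$ differently, so they lie in different orbits.
We take them as representatives, and we take for both $O(z_1)$ and $O(z_2)$ the coset given by $\epsilon$.
For each representative choose a bijection $j_z:O_0(z)\to O(z)$ that commutes with $\xi\mapsto\xi+1$.
By the claim, an element of the stabilizer of $z$ in $G$ acts on $O_0(z)$ and on $O(z)$ by the same translation $\xi\mapsto\xi+m_4$.
So the cosets $O(z)$ and the bijections $j_z$ extend $G$-equivariantly to all curves.

For an oriented edge $(z,w)$ we set
\[
\kappa(z,w)=d(\xi,\eta)-d\bigl(j_z(\xi),j_w(\eta)\bigr)\,,\qquad \xi\in O_0(z),\ \eta\in O_0(w)\,.
\]
This does not depend on $\xi$ and $\eta$.
The function $\kappa$ is antisymmetric and $G$-invariant.
By \eqref{eq3_2}, a positively oriented triangle $(z,w,y)$ satisfies
\begin{equation}\label{eq3_3}
\kappa(z,w)+\kappa(w,y)+\kappa(y,z)=\tfrac12-\omega\bigl(O(z),O(w),O(y)\bigr)\ge0\,.
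\end{equation}
Since $O(z_1)=O(z_2)$, the inequality is strict for a triangle that contains the edge $(z_1,z_2)$.

The group $G$ acts on the tessellation through a finite index subgroup of the level $2$ subgroup of ${\rm PSL}_2(\Z)$.
This subgroup acts freely on edges and on triangles, with finitely many orbits.
Sum \eqref{eq3_3} over the orbits of triangles.
Each orbit of edges appears twice with opposite orientations, so the left-hand sides add up to $0$.
The right-hand sides add up to a positive number, which is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm3_1}}\label{subsec3_3}

Part (a) was obtained in Subsection \ref{subsec3_1}.
If an unmarked four-holed sphere were occupied, then both Lemma \ref{lem3_5} and Lemma \ref{lem3_6} would apply to it.
Their conclusions are incompatible, and this proves Part (b).\qed

\begin{rem}
Lemma \ref{lem3_6} only uses \eqref{eq3_1}.
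The equality $\hat\sigma(T_{x_4}^k)=T_{x_4}^k$ says that the action on the circle $\Lambda/\Z$ has maximal Euler number, and \eqref{eq3_3} is the Milnor--Wood inequality for one triangle.
\end{rem}

\section{Proofs of Theorem \ref{thm1_1}, Theorem \ref{thm1_2} and Corollary \ref{corl1_3}}\label{Sec4}

\begin{proof}[Proof of Theorem \ref{thm1_1}]
Suppose that $\chi(F)\le-3$ and that the sequence virtually splits.
A virtual section is a virtual lift with $P=\emptyset$, so Theorem \ref{thm3_1} applies.
If $a_1,\dots,a_m$ are distinct disjoint generic curves, then $a_1'\cup\dots\cup a_m'$ is a multicurve of $(F,*)$ that is $F$-isotopic to $a_1\cup\dots\cup a_m$.
Hence exactly one of the complementary pieces is occupied.
Moreover, a subsurface that is a union of pieces is occupied if and only if it contains that piece.

If $\chi(F)$ is even, then $F$ can be cut along generic curves into pairs of pants, and there are at least four of them.
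The occupied one is adjacent to another one.
Gluing these two along one curve gives an occupied four-holed sphere, against Theorem \ref{thm3_1}\,(b).

If $\chi(F)$ is odd, then $F$ is a torus with an odd number $r\ge3$ of crosscaps.
Take two disjoint parallel essential annuli of the torus, each containing exactly one crosscap.
They are two-holed projective planes with generic boundary, and they cannot both be occupied.
Let $K$ be one that is not occupied.
The complement of $K$ is connected, has two boundary components, and has even genus $r-1\ge2$.
So it can be cut along generic curves into $r-1$ pairs of pants.
One of them is occupied and is adjacent to another one, and we conclude as before.

It remains to construct virtual sections when $\chi(F)\ge-2$.
If $F$ is orientable of genus $2$, we use a Weierstrass point.
If $F$ is non-orientable of genus $3$, then $\MM(F)\cong{\rm GL}_2(\Z)$ by Birman--Chillingworth \cite{BirChi}.
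This group is virtually free, so the sequence virtually splits.

Let $F$ be non-orientable of genus $4$.
A point of the Teichm\"uller space of $F$ gives a Riemann surface $C$ of genus $3$, together with a fixed point free antiholomorphic involution $\tau$ such that $C/\tau=F$.
One example is the Fermat quartic $x^4+y^4+z^4=0$ with complex conjugation.
On the line $x+y+z=0$ its equation becomes $2(x^2+xy+y^2)^2=0$.
This line is therefore a real bitangent, and it defines a $\tau$-invariant odd theta characteristic $\theta$.
Transport $\theta$ over the Teichm\"uller space of $F$, which is contractible.
It remains odd and $\tau$-invariant.

By Clifford's theorem, an odd theta characteristic in genus $3$ has a one-dimensional space of sections.
So $\theta$ contains a unique effective divisor, which has degree $2$ and varies continuously.
This divisor is $\tau$-invariant, hence it has the form $p+\tau(p)$, and it defines a point of $F$.
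We obtain a continuous section of the universal $F$-bundle over Teichm\"uller space.
It is equivariant under the stabilizer of $\theta$, which has finite index in $\MM(F)$.
The Birman exact sequence splits over any torsion free finite index subgroup of this stabilizer.
\end{proof}

From now on $F$ is orientable of genus $g\ge3$.
We fix a virtual lift $\sigma$ and keep the notation of Section \ref{Sec3}.

\begin{lem}\label{lem4_1}
No unmarked pair of pants is occupied.
\end{lem}

\begin{proof}
Let $p$ be an unmarked occupied pair of pants, and let $p'$ be the corresponding subsurface containing $*$.
Since $g\ge3$, some component $Q$ of the closure of $F\setminus p$ has positive genus.
Choose an unmarked pair of pants $p_0\subset Q$ with one boundary component on $p$, and whose other boundary components $u_1,u_2$ are non-separating in $Q$.
The curves $u_1',u_2'$ are disjoint from each other and from $\partial p'$, and they are not $F$-isotopic to components of $\partial p'$.
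So they lie outside $p'$.
In particular they coincide if they are $F$-isotopic.
Hence $p\cup p_0$ is an unmarked occupied four-holed sphere, against Theorem \ref{thm3_1}\,(b).
\end{proof}

For $x\in P$, an \emph{$x$-annulus} is an annulus $A\subset F$ with non-separating core such that $A\cap P=\{x\}$ and $x\notin\partial A$.
If $a,b$ are its boundary curves, we say that $A$ is \emph{occupied} when $a'\ne b'$.
In that case $a'$ and $b'$ bound an annulus containing $*$.

\begin{lem}\label{lem4_2}
There is a point $x\in P$ such that every $x$-annulus is occupied and, for $y\ne x$, no $y$-annulus is occupied.
\end{lem}

\begin{proof}
Suppose that no annulus is occupied.
A generic isotopy of a curve in $F$ crosses the marked points one at a time.
So, for $a$ non-separating, $a'$ depends only on the $F$-isotopy class of $a$.
Cut $F$ into pairs of pants along non-separating curves.
One of the pieces is occupied.
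It is $F$-isotopic to an unmarked pair of pants, which is then occupied too.
This contradicts Lemma \ref{lem4_1}.
Thus some $x$-annulus is occupied, for some $x\in P$.

{\it Claim.}
Let $T$ be a one-holed torus with $T\cap P=\{x\}$.
If one $x$-annulus in $T$ is occupied, then all of them are.

{\it Proof of the claim.}
Let $A\subset T$ be occupied.
The annulus containing $*$ that corresponds to $A$ is disjoint from $(\partial T)'$, and it lies on the side of genus $1$.
So $T$ is occupied.
If another $x$-annulus $A_1\subset T$ were not occupied, then the closure of $T\setminus A_1$ would be an unmarked occupied pair of pants, against Lemma \ref{lem4_1}.

Fix a non-separating curve $a$.
The $x$-annuli having $a$ as a boundary component correspond to the simple arcs from $x$ to $a$ whose interior misses $a\cup P$.
Consider two such arcs with disjoint interiors.
If they arrive on opposite sides of $a$, then the two annuli lie in a common torus as in the claim.
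If they arrive on the same side, then there is a third arc, disjoint from both, that arrives on the opposite side.
By the usual surgery on arcs, any two arcs are joined by a sequence in which consecutive arcs have disjoint interiors.
Hence either all the $x$-annuli bounded by $a$ are occupied, or none is.

If two curves $a,b$ meet once, then some torus as in the claim contains both of them.
So the alternative is the same for $a$ and for $b$.
Any two non-separating curves are joined by a sequence in which consecutive curves meet once (see \cite[Lemma 4.5]{FarMar}).
It follows that every $x$-annulus is occupied.

Finally, let $B$ be a $y$-annulus with $y\ne x$.
There is an $x$-annulus $A$ disjoint from $B$ whose core is not $F$-isotopic to that of $B$.
If $B$ were occupied, then $*$ would lie in two disjoint annuli, by Corollary \ref{corl3_3}\,(2).
So $B$ is not occupied.
\end{proof}

We use the following theorem of Irmak \cite{Irmak}.
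Let $R$ be a compact connected orientable surface of genus at least $2$, and let $\lambda$ be a map from the set of isotopy classes of non-separating curves of $R$ to itself.
If $\lambda$ sends any two distinct disjoint curves to distinct disjoint curves, then $\lambda$ is induced by a homeomorphism of $R$.
We apply it to a surface with one boundary component, which we view as a marked point.

\begin{proof}[Proof of Theorem \ref{thm1_2}]
Let $x$ be given by Lemma \ref{lem4_2}.
Since no $y$-annulus with $y\ne x$ is occupied, the curve $a'$ depends only on the isotopy class of the non-separating curve $a$ in $F\setminus\{x\}$.
Thus $a\mapsto a'$ defines a map $\lambda$ from the non-separating curves of $(F,x)$ to those of $(F,*)$.

Let $a,b$ be distinct disjoint non-separating curves of $(F,x)$.
By Corollary \ref{corl3_3}, $\lambda(a)$ and $\lambda(b)$ are disjoint.
They are clearly distinct if $a$ and $b$ are not $F$-isotopic.
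Otherwise $a$ and $b$ have representatives that bound an $x$-annulus, and Lemma \ref{lem4_2} shows that $\lambda(a)\ne\lambda(b)$.

By Irmak's theorem there is a homeomorphism $f_0:(F,x)\to(F,*)$ such that $\lambda(a)=f_0(a)$ for all $a$.
It fixes the $F$-isotopy class of every non-separating curve.
As $g\ge3$, it is isotopic to the identity of $F$.

Let $f\in\Gamma$, and let $\bar f$ be its image in $\MM(F,x)$.
Corollary \ref{corl3_3}\,(1) gives $\sigma(f)f_0(a)=f_0\bar f(a)$ for every non-separating curve $a$ of $(F,x)$.
A mapping class of $(F,x)$ that fixes all these curves is trivial.
Hence $\sigma(f)=f_0\bar ff_0^{-1}$, and $\sigma$ is tautological.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corl1_3}]
Suppose that a section exists over a finite index subgroup $\Gamma$, which we may assume to preserve orientation.
It gives an oriented $F$-bundle $E$ over a classifying space of $\Gamma$, with pairwise disjoint sections $s_x$, for $x\in P$, and $s_*$.
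The section $s_*$ corresponds to a virtual lift.
By Theorem \ref{thm1_2} it is homotopic to $s_x$ for some $x\in P$.

Let $U\in H^2(E;\Q)$ be the Thom class of the image of $s_x$.
Then $s_*^*U=0$, because the two sections are disjoint.
On the other hand, $s_x^*U$ is the Euler class $e$ of the vertical tangent bundle along $s_x$.
So $e=0$ in $H^2(\Gamma;\Q)$.

Now $e$ is the class of the central extension of $\Gamma$ obtained by replacing $x$ with a boundary component $c$.
Its vanishing gives a homomorphism from this extension to $\Q$ that is non-zero on $T_c$.
Let $Y$ be the complement in $F$ of small open disks around the points of $P$.
Pulling back, we get a homomorphism from a finite index subgroup of $\MM(Y,\partial Y)$ to $\Q$ that is non-zero on $T_c$.
This contradicts Lemma \ref{lem2_1}.
\end{proof}

\end{document}
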